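\documentclass[11pt,letterpaper]{amsart}
\usepackage[letterpaper,margin=.95in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\rk}{rk}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\OO{\mathcal{O}}
\def\MM{\mathcal{M}}
\def\Db{\mathrm{D}^{\mathrm{b}}}
\def\u{\mathbf{u}}
\def\v{\mathbf{v}}
\def\w{\mathbf{w}}
\def\d{\mathbf{d}}
\def\g{\mathbf{g}}
\def\n{\mathbf{n}}

\begin{document}

\title{Weak Brill-Noether on abelian varieties with a fixed polarization}
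\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,H)$ be a polarized abelian variety over an algebraically closed field of any characteristic. We show that weak Brill-Noether holds for all moduli spaces of $H$-semistable sheaves of positive slope if and only if $\dim X\le 2$ and the nef cone of $X$ is rational polyhedral. On the remaining surfaces we count the counterexamples for every $H$. In a fixed rank, the number of them of degree at most $T$ is either zero or asymptotic to $cT^{\rho(X)-1}$ with $c>0$, and we determine the least rank that occurs. The proofs rest on a formula for the cohomology of the general semistable sheaf on an arbitrary polarized abelian surface. These results sharpen a theorem of Coskun, Nuer and Yoshioka.
\end{abstract}

\maketitle

\section{Introduction}

Brill-Noether theory on a moduli space of sheaves starts from the cohomology of the general sheaf. On a curve this can be read off from the Euler characteristic. On a surface it cannot, and it may also vary with the polarization that defines stability. Here we determine this variation on abelian surfaces, and use it to study the exceptional moduli spaces for one fixed polarization.

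\smallskip

Let $(X,H)$ be a polarized abelian variety of positive dimension over an algebraically closed field $k$. Write $\rho=\rho(X)$ for the rank of $\NS(X)$, and $M_H(\v)$ for the moduli space of Gieseker semistable sheaves with numerical Chern character $\v$. When $X$ is a surface, $\v=(r,\xi,a)$ is a Mukai vector with square $\v^2=\xi^2-2ra$ and slope $\mu_H(\v)=\xi\cdot H/r$. In that case $\Delta$ denotes the absolute value of the discriminant of $\NS(X)$.

\begin{Def}
We say that \emph{weak Brill-Noether holds} for a nonempty moduli space $M_H(\v)$ if some semistable sheaf of class $\v$ has cohomology in at most one degree. Otherwise $\v$ is a \emph{counterexample} for $H$.
\end{Def}

The property goes back to the work of G\"ottsche and Hirschowitz on $\mathbb P^2$ \cite{GH}. See \cite{CHN} for a survey and \cite{CNYK3} for K3 surfaces. For complex abelian surfaces and positive slope, Coskun, Nuer and Yoshioka \cite[Theorem 1.3]{CNY} proved that there are no counterexamples if $\rho=1$, or if $\rho=2$ and $\Delta$ is a square. On every other abelian surface they found infinitely many vectors $\v$, each of which is a counterexample for \emph{some} polarization. Yoshioka \cite{Y09,Y25} has studied the related question of when the Fourier-Mukai transform of a general sheaf is stable. For the loci where cohomology jumps in Picard rank one, see Bayer-Li \cite{BL} and Chien \cite{Chien}.

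The polarization in \cite{CNY} is chosen after the Mukai vector, close to a wall that depends on it. So the theorem does not say whether a given pair $(X,H)$ has any counterexample at all. Our main theorems settle this in every dimension and characteristic, and count the counterexamples on surfaces.

\begin{Thm}\label{thm:main}
For a polarized abelian variety $(X,H)$, the following are equivalent.
\begin{enumerate}
\item Weak Brill-Noether holds for every nonempty $M_H(\v)$ of positive rank and positive slope.
\item There are only finitely many counterexamples for $H$ of positive rank and positive slope.
\item $X$ is an elliptic curve, a surface with $\rho=1$, or a surface with $\rho=2$ and $\Delta$ a square.
\end{enumerate}
\end{Thm}

Condition (3) says that $\dim X\le2$ and the nef cone is rational polyhedral.

\begin{Thm}\label{thm:count}
Let $X$ be an abelian surface with $\rho\ge3$, or with $\rho=2$ and $\Delta$ not a square. Let $H$ be any polarization. For $r,\ell\ge1$, let $N_{r,\ell}(T)$ be the number of counterexamples $\v=(r,\xi,a)$ for $H$ with $\v^2=2\ell$ and $0<\xi\cdot H\le T$.
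\begin{enumerate}
\item Either $N_{r,\ell}$ is identically zero, or
$$N_{r,\ell}(T)\sim c\,T^{\rho-1}\qquad(T\to\infty)$$
for a constant $c>0$. Which alternative holds does not depend on $H$.
\item If $m,n$ are coprime positive integers and $\NS(X)$ has a class of square $-2mn$, then the second alternative holds for every $\ell$ and $r=\ell m+n$. In particular, every large rank and every positive even value of $\v^2$ occur.
\item The least rank of a counterexample for $H$ of positive slope is the minimum of $m+n$ over the pairs in \textup{(2)}.
\end{enumerate}
\end{Thm}

The constant $c$ is computed in Section \ref{sec:NS}. Both theorems depend on an exact criterion, which uses the following notions.

\begin{Def}\label{def:splitting}
Let $\v$ be a Mukai vector with $\v^2=2\ell>0$. A \emph{splitting} of $\v$ is an ordered expression $\v=\ell_1\v_1+\ell_2\v_2$ in Mukai vectors $\v_i=(r_i,\xi_i,a_i)$, where
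$$\v_1^2=\v_2^2=0,\qquad\langle\v_1,\v_2\rangle=1,\qquad\{\ell_1,\ell_2\}=\{1,\ell\}.$$
It is \emph{positive} if $r_1,r_2>0$. It is an \emph{$H$-obstruction} if it is positive and
$$a_1>0>a_2,\qquad 0<\mu_H(\v_1)<\mu_H(\v_2).$$
By convention, an isotropic vector has no splittings.
\end{Def}

In an $H$-obstruction, $r_1<r$ and $\xi_1$ is an ample class of degree less than $\xi\cdot H$. So the $H$-obstructions of $\v$ can be listed by a finite search.

\begin{Thm}\label{thm:formula}
Let $(X,H)$ be a polarized abelian surface, and let $\v=(r,\xi,a)$ satisfy $r>0$, $\v^2\ge0$ and $\xi\cdot H>0$. In every irreducible component of the stack of semistable sheaves of class $\v$, the general sheaf $E$ has
$$h^0(E)=\max\big(\{0,a\}\cup\{\ell_1a_1 : \v=\ell_1\v_1+\ell_2\v_2\text{ is an $H$-obstruction}\}\big),$$
$h^1(E)=h^0(E)-a$ and $h^2(E)=0$. In particular, $\v$ is a counterexample for $H$ if and only if it has an $H$-obstruction.
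\end{Thm}

No genericity of $H$ is assumed. Theorem \ref{thm:negative} treats the slopes $\mu_H(\v)\le0$.

\begin{Rem}
An $H$-obstruction is an isotropic decomposition in the sense of \cite{CNY} which also satisfies $\mu_H(\v_1)<\mu_H(\v_2)$. By \cite[Proposition 3.4]{CNY}, a complex counterexample has an isotropic decomposition, and one such decomposition computes its cohomology. Theorem \ref{thm:formula} supplies a converse and identifies that decomposition. An isotropic decomposition alone does not produce a counterexample (Example \ref{ex:golden}).
\end{Rem}

We also obtain two numerical criteria valid in every Picard rank. The second contains the case $\rho=1$, where its left side is zero.

\begin{Cor}\label{cor:bounds}
In the setting of Theorem \ref{thm:formula}, weak Brill-Noether holds for $M_H(\v)$ if
$$(\xi\cdot H)^2\le 2r^2H^2\qquad\text{or}\qquad(\xi\cdot H)^2-\xi^2H^2\le\tfrac12r^2H^2 .$$
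Neither of the constants $2$ and $\frac12$ can be increased.
\end{Cor}

Finally, Theorem \ref{thm:ulrich} gives a necessary and sufficient condition for a Mukai vector to be the class of an Ulrich bundle.

Like \cite{CNY}, we follow a general sheaf through Bridgeland stability conditions. Minamide, Yanagida and Yoshioka \cite{MYY} showed that splittings define the walls where it becomes unstable. The two new steps are a comparison of the numbers $\ell_1a_1$ for different walls, and an equidistribution argument for lattice points near the boundary of the nef cone. The counterexamples in dimension at least three are elementary sheaves of rank one. We do not classify the individual counterexamples in those dimensions.

\subsection*{Organization of the paper}
Section \ref{sec:background} collects the facts we use on sheaves and stability conditions. Section \ref{sec:cohomology} proves Theorem \ref{thm:formula} and Corollary \ref{cor:bounds}. Section \ref{sec:NS} proves Theorems \ref{thm:count} and \ref{thm:main}. Section \ref{sec:ulrich} concerns Ulrich bundles.

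\section{Background results}\label{sec:background}

Except in Section \ref{sec:higher}, $X$ is a surface. Our statements are unchanged by an extension of algebraically closed fields, so we assume that $k$ is uncountable.

\subsection{Mukai lattice}
The lattice $\Z\oplus\NS(X)\oplus\Z$ has signature $(2,\rho)$ for the pairing
$$\langle(r,\xi,a),(r',\xi',a')\rangle=\xi\cdot\xi'-ra'-r'a .$$
For $E\in\Db(X)$ put $\v(E)=\mathrm{ch}(E)$, so that $\langle\v(E),\v(F)\rangle=-\chi(E,F)$. We write $\deg\v=\xi\cdot H$, $\chi(\v)=a$ and $\v^\vee=(r,-\xi,a)$. The \emph{twists} of $\v$ are the vectors $\v e^L$ with $L\in\NS(X)$. Twisting is an isometry.

A splitting of $\v$ is determined by its \emph{difference} $\d=\ell_1\v_1-\ell_2\v_2$, since the $\v_i$ are primitive.

\begin{Lem}\label{lem:lattice}
If $\v^2=2\ell$ and $\d,\d'$ are differences of splittings of $\v$, then
$$\langle\d,\v\rangle=0,\qquad\d^2=-2\ell,\qquad|\langle\d,\d'\rangle|\ge2\ell .$$
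\end{Lem}

\begin{proof}
We have $\d=\pm(2\ell\u-\v)$, where $\u$ is one of the $\v_i$ and $\langle\u,\v\rangle=1$. This gives the first two claims. It also gives $\langle\d,\d'\rangle=\pm2\ell(2\ell\langle\u,\u'\rangle-1)$, and the last factor is odd.
\end{proof}

For a positive splitting put $\delta=\xi/r$, $\delta_i=\xi_i/r_i$ and $\epsilon=\delta_2-\delta_1$. Since $\v_i=r_ie^{\delta_i}$,
\begin{equation}\label{eq:eps}
\epsilon^2=-\frac2{r_1r_2},\qquad\delta=\delta_1+\alpha\epsilon\quad\text{with}\quad\alpha=\frac{\ell_2r_2}r\in(0,1).
\end{equation}

For $x\in\NS(X)_\R$, put $h(x)=x\cdot H/\sqrt{H^2}$. Let $x'$ be the component of $x$ orthogonal to $H$, and put $|x'|=\sqrt{-(x')^2}$. Then $x^2=h(x)^2-|x'|^2$. The function
$$\lambda(x)=h(x)-|x'|$$
is positively homogeneous and superadditive, and $x$ is ample exactly when $\lambda(x)>0$.

\subsection{Stable sheaves}
Let $r>0$, and let $\MM_H(\v)^{\mu ss}$ be the stack of $\mu_H$-semistable sheaves of class $\v$. The Gieseker semistable sheaves form an open substack. The following estimate is due to Mukai.

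\begin{Lem}\label{lem:dim}
Every irreducible component of $\MM_H(\v)^{\mu ss}$ has dimension at least $\v^2+1$.
\end{Lem}

\begin{proof}
The trace $\Ext^2(E,E)\to H^2(\OO_X)$ is dual to $k\to\Hom(E,E)$, so it is surjective. It takes obstructions for $E$ to obstructions for $\det E$ \cite[Theorem 4.5.3]{HL}. The latter vanish because the Picard scheme is smooth. So the dimension of the stack at any point $E$ is at least $\ext^1(E,E)-(\ext^2(E,E)-1)-\hom(E,E)=\v^2+1$.
\end{proof}

We call a sheaf \emph{generic} if it is a very general member of an irreducible component of $\MM_H(\v)^{\mu ss}$. The dual surface $\widehat X=\mathrm{Pic}^0(X)$ preserves each component. Hence a generic sheaf $E$ has the same cohomology as $E\otimes P$ for general $P\in\widehat X$.

\subsection{Stability conditions and semi-homogeneous sheaves}
For $\beta\in\NS(X)_\R$ and a real ample class $\omega$, let $\sigma_{\beta,\omega}$ be Bridgeland's stability condition with central charge $Z=\langle e^{\beta+i\omega},-\rangle$. We use the following facts. See \cite[Sections 10, 14, 15]{Br} over $\mathbb C$, \cite{MYY} over an arbitrary field, and \cite{Mu78} for semi-homogeneous bundles.

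\begin{Thm}\label{thm:facts}
\leavevmode
\begin{enumerate}
\item For a fixed object, stability is open and semistability is closed in $(\beta,\omega)$. A stable object $F$ satisfies $\v(F)^2\ge0$.
\item A Gieseker semistable sheaf of positive rank and positive slope is $\sigma_{0,tH}$-semistable for $t\gg0$.
\item Every $\mu_H$-semistable sheaf of slope $\beta\cdot H$ is $\sigma_{\beta,tH}$-semistable of phase $0$. The stable objects of phase $0$ are the $\mu_H$-stable vector bundles of that slope and the objects $\OO_x[-1]$ for $x\in X$.
\item Let $\u$ be primitive and isotropic. For every $(\beta,\omega)$, the stable objects of class $\u$ are the shifts of simple semi-homogeneous sheaves which have class $\u$. Those of a fixed phase form an abelian surface $Y$. If $\langle\u,\w\rangle=1$ for some Mukai vector $\w$, there is a universal family, and it defines an equivalence $\Db(X)\cong\Db(Y)$.
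\end{enumerate}
\end{Thm}

Fix $\sigma=\sigma_{\beta,\omega}$ and $\v\ne0$ with $\v^2\ge0$. The kernel of $Z$ is negative definite, and the real hyperplane $\{\w:Z(\w)\in\R Z(\v)\}$ has signature $(1,\rho)$. The classes of stable objects of one phase lie in the same half of its closed positive cone. So two such classes pair nonnegatively, and they pair to zero only if they are isotropic and proportional.

A splitting of $\v$ is \emph{aligned} with $\sigma$ if $\v_1$ and $\v_2$ lie in this hyperplane.

\begin{Lem}\label{lem:unique}
Up to the order of its terms, at most one splitting of $\v$ is aligned with $\sigma$.
\end{Lem}

\begin{proof}
The orthogonal complement of $\v$ in the hyperplane is negative definite. If it contains two differences $\d$ and $\d'$, then Lemma \ref{lem:lattice} and the Cauchy-Schwarz inequality give $\d'=\pm\d$.
\end{proof}

\subsection{Fourier-Mukai transforms}
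For $s>0$ put $\sigma_s=\sigma_{0,tH}$, where $s=t^2H^2/2$. These stability conditions have a common heart $\mathcal A$. On objects of $\mathcal A$ of positive degree, the phase is an increasing function of
$$\nu_s=\frac{\chi-s\rk}{\deg}.$$
The next lemma is a special case of the relation between stability and generic cohomology found by Lahoz and Rojas \cite{LR}. We give a proof valid in all characteristics.

\begin{Lem}\label{lem:gv}
Let $G\in\mathcal A$ have positive degree and be $\sigma_s$-semistable for all $s>0$. For general $P\in\widehat X$, the cohomology of $G\otimes P$ lies in degree $0$ if $\chi(G)\ge0$, and in degree $1$ if $\chi(G)\le0$.
\end{Lem}

\begin{proof}
Each $P\in\widehat X$ is stable of phase $0$, and the phase of $G$ lies in $(0,1)$. By Serre duality, $H^i(G\otimes P)=0$ for $i\ne0,1$. So the Fourier-Mukai transform $\Phi(G)\in\Db(\widehat X)$ lies in degrees $0$ and $1$.

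For $L$ ample on $\widehat X$, we have $\Phi^{-1}(L^{-1})=W$ and $\Phi^{-1}(L[-1])=W'[1]$. Here $W$ and $W'$ are simple semi-homogeneous bundles with $\chi=1$ and $\deg W>0>\deg W'$ \cite{Mu81}. They are stable for all $s$.

If $H^0(G\otimes P)\ne0$ for general $P$, there is a nonzero map $L^{-1}\to\Phi(G)$ for some ample $L$. Hence $\nu_s(W)\le\nu_s(G)$, and letting $s\to0$ gives $\chi(G)>0$. If $H^1(G\otimes P)\ne0$ for general $P$, then $\mathcal H^1(\Phi(G))$ has positive rank, so there is a nonzero map $\Phi(G)\to L[-1]$ for some ample $L$. Hence $\nu_s(G)\le\nu_s(W'[1])$, which gives $\chi(G)<0$.
\end{proof}

\section{The cohomology of a general semistable sheaf}\label{sec:cohomology}

We first describe a generic sheaf on a wall. We then compute its cohomology, treating the two signs of the slope in turn.

\subsection{Jordan-H\"older factors of a generic sheaf}
Proposition \ref{prop:JH} below is a form of the classification of totally semistable walls in \cite{MYY}; see also \cite[Lemma 3.8]{KY}. We need it for every component of the stack and at special points of a wall, so we include a proof. The dimension count is the one Crawley-Boevey used for preprojective algebras \cite[Section 6]{CB}. It takes place in the algebraic stack of complexes without negative self-extensions \cite{Li}.

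\begin{Lem}\label{lem:CB}
Let $F_1,\dots,F_n$ be pairwise nonisomorphic $\sigma$-stable objects of the same phase. The semistable objects of class $\v$ whose set of Jordan-H\"older factors is $\{F_1,\dots,F_n\}$ form a stack of dimension at most
$$\frac{\v^2}2-\sum_{i=1}^n\left(\frac{\v(F_i)^2}2+1\right).$$
\end{Lem}

\begin{proof}
Put $E_0=E$. While $E_{j-1}\ne0$, let $G_j$ be the first of the $F_i$ with $m_j:=\hom(E_{j-1},G_j)>0$. Let $E_j$ be the kernel of the resulting surjection $E_{j-1}\to G_j^{\oplus m_j}$. Put $\g_j=\v(G_j)$ and $z_j=\hom(E_j,G_j)$. The filtration is canonical, and we stratify by the data $(G_j,m_j,z_j)$.

By Serre duality, the stack of extensions of $G_j^{\oplus m_j}$ by a fixed $E_j$ has dimension
$$m_j\big(\ext^1(G_j,E_j)-\hom(G_j,E_j)\big)=m_j\big(\langle\g_j,\v(E_j)\rangle+z_j\big).$$
Dividing by $\mathrm{GL}_{m_j}$ and summing, we bound the dimension of the stratum by
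$$\sum_{j<l}m_jm_l\langle\g_j,\g_l\rangle+\sum_j(m_jz_j-m_j^2)=\frac{\v^2}2-\sum_jm_j^2\frac{\g_j^2}2-\sum_j(m_j^2-m_jz_j).$$

Let $j_1<\dots<j_q$ be the indices with $G_j=F_i$. Then $z_{j_q}=0$. For $p<q$, the quotient $E_{j_p}/E_{j_{p+1}-1}$ has no factor $F_i$, so $z_{j_p}\le m_{j_{p+1}}$. These indices therefore contribute at least
$$\sum_pm_{j_p}^2-\sum_{p<q}m_{j_p}m_{j_{p+1}}\ge\tfrac12(m_{j_1}^2+m_{j_q}^2)\ge1$$
to the last sum. They contribute at least $\v(F_i)^2/2$ to the preceding sum.
\end{proof}

\begin{Lem}\label{lem:line}
Let $F$ be $\sigma$-stable. If there is an isotropic Mukai vector $\u$ with $\langle\u,\v(F)\rangle=1$ and $Z(\u)\in\R Z(F)$, then $\v(F)^2=0$.
\end{Lem}

\begin{proof}
The pairing is positive, so $Z(\u)\in\R_{>0}Z(F)$. Let $Y$ parametrize the stable objects $U$ of class $\u$ with the phase of $F$. By stability and Serre duality, $\Ext^i(U,F)=0$ for $i\ne1$, so $\ext^1(U,F)=1$ for all $U$. Hence the equivalence of Theorem \ref{thm:facts}(4) takes $F$ to a shift of a line bundle on $Y$. Thus $\chi(F,F)=\chi(\OO_Y)=0$.
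\end{proof}

\begin{Prop}\label{prop:JH}
Fix $\sigma$, and let $E$ be a generic sheaf of class $\v$ with $\v^2>0$. Suppose that $E$ is $\sigma$-semistable. If no splitting of $\v$ is aligned with $\sigma$, then $E$ is $\sigma$-stable. If $\v=\ell_1\v_1+\ell_2\v_2$ is aligned with $\sigma$, then the Jordan-H\"older factors of $E$ are $\ell_1$ objects of class $\v_1$ and $\ell_2$ objects of class $\v_2$.
\end{Prop}

\begin{proof}
If an aligned splitting exists, then $E$ is not stable by Lemma \ref{lem:line}. By Lemma \ref{lem:unique}, it remains to show that the factors of a strictly semistable $E$ form a splitting.

Let $\g_1,\dots,\g_N$ be their classes, listed with multiplicity. A stable object $F$ depends on at most $\ext^1(F,F)=\v(F)^2+2$ parameters. Since $E$ is generic, Lemmas \ref{lem:dim} and \ref{lem:CB} give
$$\v^2+1\le\frac{\v^2}2+\sum_{j=1}^N\left(\frac{\g_j^2}2+1\right),\qquad\text{that is,}\qquad\sum_{j<l}\langle\g_j,\g_l\rangle\le N-1 .$$
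Form the graph on $\{1,\dots,N\}$ with $\langle\g_j,\g_l\rangle$ edges between $j\ne l$. Two vertices are not joined exactly when their classes are isotropic and proportional. So the graph is complete multipartite, and it is connected because $\v^2>0$. Having at most $N-1$ edges, it is a tree, and hence a star.

After renumbering, $\g_1=\dots=\g_{N-1}=\u$ with $\u^2=0$ and $\langle\u,\g_N\rangle=1$. (When $N=2$, use $\g_1^2\g_2^2\le\langle\g_1,\g_2\rangle^2=1$ and the evenness of the lattice.) Lemma \ref{lem:line} gives $\g_N^2=0$, so $\v=(N-1)\u+\g_N$ is a splitting.
\end{proof}

We apply the proposition to only countably many $\sigma$, so one generic sheaf serves for all of them.

\begin{Rem}\label{rem:order}
In the second case, suppose that $E$ has no stable subobject of class $\v_2$ and no stable quotient of class $\v_1$. Then a Jordan-H\"older filtration begins with $\v_1$ and ends with $\v_2$. As one of the $\ell_i$ equals $1$, we get an exact sequence of semistable objects
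\begin{equation}\label{eq:seq}
0\to E_1\to E\to E_2\to0,
\end{equation}
where $E_i$ is an extension of $\ell_i$ stable objects of class $\v_i$.
\end{Rem}

Let $\tau=\sigma_{\xi/r,H}$. By Theorem \ref{thm:facts}(3), every sheaf in $\MM_H(\v)^{\mu ss}$ is $\tau$-semistable. A splitting is aligned with $\tau$ exactly when it is positive with $\mu_H(\v_1)=\mu_H(\v_2)$, or has $(0,0,-1)$ as one of its terms. For the term $(0,0,-1)$ we read $a_i/r_i$ as $-\infty$.

We record the existence of semistable sheaves, which is due to Yoshioka over $\mathbb C$, in the generality that we need.

\begin{Lem}\label{lem:nonempty}
If $r>0$ and $\v^2\ge0$, then $M_H(\v)$ is nonempty.
\end{Lem}

\begin{proof}
For $\v^2=0$, take a direct sum of simple semi-homogeneous bundles. Let $\v^2>0$. In characteristic zero, a $\mu_H$-semistable sheaf exists by \cite[Theorem 0.1]{Y01}, applied to the primitive part of $\v$ and a general polarization near $H$. In positive characteristic, twist $\v$ by a large multiple of $H$. Then $\xi$ is ample, and by local finiteness of walls, $\mu_\xi$-semistable sheaves of class $\v$ are $\mu_H$-semistable. The pair $(X,\xi)$ lifts to characteristic zero \cite{NO}, and Langton's theorem gives such a sheaf on $X$.

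If no splitting is aligned with $\tau$, a generic sheaf is $\mu_H$-stable by Proposition \ref{prop:JH}. Otherwise, number the aligned splitting so that $a_1/r_1\le a_2/r_2$. Let $E_i$ be a direct sum of $\ell_i$ distinct $\tau$-stable objects of class $\v_i$ and phase $0$. If $a_1/r_1=a_2/r_2$, take $E_1\oplus E_2$. If not, take an extension $E$ with all coordinates nonzero in $\Ext^1(E_2,E_1)=k^{\ell}$. This is a $\mu_H$-semistable sheaf. Every proper subobject of $E$ lies in $E_1$ if $\ell_2=1$, and every nonzero subobject contains $E_1$ if $\ell_1=1$. So saturated proper subsheaves of the same slope have smaller $\chi/\rk$, and $E$ is Gieseker stable.
\end{proof}

\subsection{The case $\xi\cdot H>0$}
We compare walls inside the positive cone of $\v^\perp$, following the point of view of \cite{Y16}. Assume $r>0$, $\deg\v>0$ and $\v^2=2\ell>0$. Then $\v^\perp$ has signature $(1,\rho)$ and contains the vectors
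$$\theta_s=(-\deg\v,\ (sr-a)H,\ s\deg\v),\qquad\theta_\infty=(0,\ rH,\ \deg\v).$$
For $0<s\le\infty$ these have positive square and lie in one component of the positive cone. For a splitting with $\deg\v_1,\deg\v_2>0$ and for finite $s$,
$$\langle\theta_s,\d\rangle=2\ell\deg\v_1\deg\v_2\,\big(\nu_s(\v_1)-\nu_s(\v_2)\big).$$
For an $H$-obstruction, this affine function of $s$ is positive at $0$ and strictly decreasing. So the obstruction is aligned with $\sigma_{s_1}$ for a unique $s_1>0$, which is rational.

\begin{Lem}\label{lem:nest}
Let $\v=\ell_1\v_1+\ell_2\v_2$ be an $H$-obstruction, aligned with $\sigma_{s_1}$. Let $\v=\ell_1'\v_1'+\ell_2'\v_2'$ be a splitting whose difference satisfies $\langle\theta_{s_1},\d'\rangle>0$ and $\langle\theta_{s_0},\d'\rangle=0$ for some $s_0\in(s_1,\infty]$. Then $\ell_1'a_1'\ge\ell_1a_1$.
\end{Lem}

\begin{proof}
The vector $\d+\d'$ pairs positively with $\theta_{s_1}$ and negatively with $\theta_{s_0}$. So it has negative square, which means $\langle\d,\d'\rangle<2\ell$. Lemma \ref{lem:lattice} then forces $\langle\d,\d'\rangle\le-2\ell$.

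Let $K$ be the real orthogonal complement of $\v_1$ and $\v_2$. It has signature $(1,\rho-1)$ and contains $\theta_{s_1}$. We can write $\d'=t\d+\n$ with $t\ge1$ and $\n\in K$. Then $\n^2=2\ell(t^2-1)\ge0$ and $\langle\theta_{s_1},\n\rangle>0$. Hence $\n$ and $\theta_{s_1}$ lie in the same half of the closed positive cone of $K$.

On $K$, the function $\chi$ is the pairing with $(-1,0,0)-a_2\v_1-a_1\v_2\in K$. This vector has square $-2a_1a_2>0$, so $\chi$ has constant sign on that half cone. Since $\chi(\theta_{s_1})=s_1\deg\v>0$, we get $\chi(\n)\ge0$. Also $\chi(\d)=\ell_1a_1-\ell_2a_2>0$. Therefore
$$2\ell_1'a_1'-a=\chi(\d')\ge\chi(\d)=2\ell_1a_1-a ,$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Let $E$ be generic and Gieseker semistable. Then $h^2(E)=0$, so it suffices to compute $h^0(E)$. Let $s_0\ge0$ be the least number such that $E$ is $\sigma_s$-semistable for all $s>s_0$.

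\emph{The upper bound.} If $s_0=0$, then $h^0(E)=\max\{0,a\}$ by Lemma \ref{lem:gv}. Suppose $s_0>0$. Then $E$ is $\sigma_{s_0}$-semistable, and its Jordan-H\"older factors remain stable near $s_0$. So their slopes $\nu_s$ do not all agree identically in $s$. It follows that $s_0$ is rational, $\v^2>0$, and $E$ is not $\sigma_{s_0}$-stable.

By Proposition \ref{prop:JH}, the factors form a splitting $\v=\ell_1'\v_1'+\ell_2'\v_2'$. We have $\deg\v_i'>0$, since the phase is less than $1$. Number the terms so that $\nu_s(\v_1')-\nu_s(\v_2')$ is decreasing. As this function vanishes at $s_0>0$,
\begin{equation}\label{eq:order}
\frac{r_1'}{\deg\v_1'}>\frac{r_2'}{\deg\v_2'},\qquad\frac{a_1'}{\deg\v_1'}>\frac{a_2'}{\deg\v_2'} .
\end{equation}
Because $E$ is semistable for $s>s_0$, Remark \ref{rem:order} gives a sequence \eqref{eq:seq}. By Theorem \ref{thm:facts}(4), Lemma \ref{lem:gv} applies to each stable factor. Tensor \eqref{eq:seq} with a general $P\in\widehat X$ and use \eqref{eq:order}. If $a_1'\le0$, neither end has $H^0$. If $a_2'\ge0$, neither end has $H^1$. If $a_1'>0>a_2'$, the subobject has only $H^0$ and the quotient has only $H^1$. In all cases,
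\begin{equation}\label{eq:h0}
h^0(E)=\max\{0,\ a,\ \ell_1'a_1'\},
\end{equation}
and the third term matters only in the last case.

We claim that the splitting is then an $H$-obstruction. Since $r>0$, \eqref{eq:order} gives $r_1'>0$. So $(\xi_1')^2=2r_1'a_1'>0$, and $\xi_1'$ is ample. If $r_2'\le0$, then $(\xi_2')^2=2r_2'a_2'\ge0$, so $\xi_2'$ is nef and nonzero. This gives the contradiction
$$1=\xi_1'\cdot\xi_2'-r_1'a_2'-r_2'a_1'\ge2 .$$
Hence $r_2'>0$, and \eqref{eq:order} says $0<\mu_H(\v_1')<\mu_H(\v_2')$. This proves the claim and the upper bound.

\emph{The lower bound.} Clearly $h^0(E)\ge\max\{0,a\}$. Let $\v=\ell_1\v_1+\ell_2\v_2$ be any $H$-obstruction, aligned with $\sigma_{s_1}$. If $s_1<s_0$, then Lemma \ref{lem:nest} and \eqref{eq:h0} give $h^0(E)\ge\ell_1a_1$. If $s_1\ge s_0$, then $E$ is $\sigma_s$-semistable for all $s\ge s_1$. Proposition \ref{prop:JH} and Remark \ref{rem:order} then give a sequence \eqref{eq:seq} for this obstruction, and $h^0(E)=\ell_1a_1$ as above.

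An obstruction has $\ell_1a_1>\max\{0,a\}$. So if one exists, semicontinuity shows that every semistable sheaf of class $\v$ has both $h^0>0$ and $h^1>0$.
\end{proof}

\subsection{The case $\xi\cdot H\le0$}
Consider a vector of positive rank and positive slope. By a \emph{weak $H$-obstruction} we mean a splitting with $a_1>0>a_2$ of one of three kinds: an $H$-obstruction, a positive splitting with $\mu_H(\v_1)=\mu_H(\v_2)$, or a splitting with $\v_2=(0,0,-1)$. The third kind accounts for the two exceptional families in \cite[Theorem 3.1(2)]{CNY}.

\begin{Thm}\label{thm:negative}
Let $r>0$ and $\v^2\ge0$. Let $E$ be general in any component of the stack of Gieseker semistable sheaves of class $\v$. If $\xi\cdot H=0$, then $h^0(E)=h^2(E)=0$. If $\xi\cdot H<0$, then $h^0(E)=0$ and
$$h^2(E)=\max\big(\{0,a\}\cup\{\ell_1a_1:\v^\vee=\ell_1\v_1+\ell_2\v_2\text{ is a weak $H$-obstruction}\}\big).$$
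\end{Thm}

\begin{proof}
Take $E$ generic. If $\xi\cdot H=0$, then $\Hom(P,E)=\Hom(E,P)=0$ unless $P\in\widehat X$ is one of the finitely many $\tau$-stable factors of $E$. This proves the first claim.

Let $\xi\cdot H<0$. Then $h^0(E)=0$ and $h^2(E)=h^0(E^\vee)$, where $E^\vee$ is the derived dual. Suppose no splitting is aligned with $\tau$. Then either $E$ is a $\mu_H$-stable bundle, or $\v^2=0$ and $E$ is an extension of $\mu_H$-stable bundles with proportional classes. In both cases $E^\vee$ is a generic Gieseker semistable bundle, and every weak obstruction is an obstruction. So Theorem \ref{thm:formula} applies.

Otherwise, let $\v^\vee=\ell_1'\v_1'+\ell_2'\v_2'$ be dual to the aligned splitting, numbered so that $a_1'/r_1'\ge a_2'/r_2'$. By Lemma \ref{lem:unique}, every other weak obstruction of $\v^\vee$ is an obstruction. The duals of the $\tau$-stable factors of $E$ are semi-homogeneous bundles of positive slope or objects $\OO_x[-1]$. Each of them satisfies the conclusion of Lemma \ref{lem:gv}.

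If $a_1'/r_1'=a_2'/r_2'$, then $a_1'$ and $a_2'$ have the same sign, so $h^0(E^\vee)=\max\{0,a\}$. This splitting is aligned with every $\sigma_s$, so $\v^\vee$ has no obstruction by Lemma \ref{lem:unique}. The formula follows.

If $a_1'/r_1'>a_2'/r_2'$, then $E$, being a Gieseker semistable sheaf, has no stable subobject of class $(\v_1')^\vee$ and no stable quotient of class $(\v_2')^\vee$. Dualizing the sequence of Remark \ref{rem:order} gives a triangle $E_1\to E^\vee\to E_2$, where $E_i$ is an extension of $\ell_i'$ objects of class $\v_i'$. As in \eqref{eq:h0}, we get $h^0(E^\vee)=\max\{0,a,\ell_1'a_1'\}$. The third term matters only when the splitting is a weak obstruction. Finally, Lemma \ref{lem:nest} for $\v^\vee$, with $s_0=\infty$, gives $\ell_1'a_1'\ge\ell_1a_1$ for every obstruction.
\end{proof}

\subsection{Numerical criteria and examples}
The examples use very general principally polarized complex abelian surfaces with real multiplication by a quadratic order $R$. For these, $\NS(X)=R$ with $x\cdot y=x\bar y+\bar xy$, and the ample classes are the totally positive elements.

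\begin{Ex}\label{ex:golden}
Let $R=\Z[\varphi]$ with $\varphi=(1+\sqrt5)/2$, and let $\v=(2,\varphi^4,0)$, so that $\v^2=2$. In a positive splitting, $\xi_2-\xi_1$ is a unit of norm $-1$ congruent to $\varphi^4$ modulo $2$. It therefore equals $\pm\varphi^j$ with $j\equiv1\pmod 6$. The class $\xi_1$ is ample for $+\varphi^j$ with $j\le1$, and for $-\varphi^j$ with $j\ge7$. Moreover $\varphi^j\cdot\varphi^{2m}>0$ exactly when $j>2m$. The splittings with $\xi_2-\xi_1=\varphi$ and $\varphi^{-5}$ have $a_1=1$ and $a_1=19$. So for the principal polarizations $H=\varphi^2,\ 1,\ \varphi^{-6}$, the general sheaf in $M_H(\v)$ has
$$h^0=h^1=0,\ 1,\ 19,$$
respectively. The splitting $\v=(1,\varphi^2,1)+(1,\varphi^3,-1)$ is an isotropic decomposition in the sense of \cite{CNY} for all three polarizations.
\end{Ex}

\begin{proof}[Proof of Corollary \ref{cor:bounds}]
Suppose $\v$ has an $H$-obstruction. We must show that $h(\delta)^2>2$ and $|\delta'|^2>\frac12$. Put $A=-r_1a_2$, $B=r_2a_1$ and $m=A+B-1$. Then $m\ge r_1+r_2-1\ge\sqrt{r_1r_2}$. From $\langle\v_1,\v_2\rangle=1$ and \eqref{eq:eps},
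$$-\epsilon\cdot\delta>-\epsilon\cdot\delta_1=\frac m{r_1r_2}.$$
Since $h(\epsilon)>0$, every nef class $x$ satisfies
$$-\epsilon\cdot x\le\big(|\epsilon'|-h(\epsilon)\big)|x'|,\qquad\text{where}\qquad0<|\epsilon'|-h(\epsilon)<\sqrt{-\epsilon^2}.$$
Hence $|x'|^2>m^2/(2r_1r_2)\ge\frac12$ for $x=\delta_1$, and also for $x=\delta$ if $\delta$ is nef. It follows that
$$h(\delta)^2>h(\delta_1)^2=|\delta_1'|^2+\frac{2a_1}{r_1}>\frac{m^2+4B}{2r_1r_2}=\frac{(A-B-1)^2+4AB}{2r_1r_2}\ge2 .$$
If $\delta$ is not nef, then $|\delta'|^2>h(\delta)^2>2$. This proves both inequalities.

To see that $2$ is optimal, take $R=\Z[\sqrt2]$ and $\v=(2,2+\sqrt2,1)+(1,1+\sqrt2,-1)$. For $H_0=1$ both terms have slope $2$, so $h(\delta)^2=2$. For polarizations $H$ whose ray is close to that of $H_0$ on the appropriate side, this splitting is an $H$-obstruction.

For $\frac12$, take $R=\Z[\varphi]$ and $\v=\ell(1,\varphi^2,1)+(1,\varphi^3,-1)$. For $H_0=\sqrt5\varphi$ we have $H_0^2=10$, and both terms have slope $5$. So $|\delta'|^2\to\frac{25}{10}-2=\frac12$ as $\ell\to\infty$. Now perturb $H_0$ as before.
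\end{proof}

\section{Counting counterexamples in terms of $\NS(X)$}\label{sec:NS}

By Theorem \ref{thm:formula}, a twist $\v e^L$ is a counterexample when $L$ moves $\delta_1$ into the ample cone and leaves $\delta_2$ outside its closure, for a suitable splitting of $\v$. This is a lattice point problem. Until Section \ref{sec:higher}, we assume that $\rho\ge3$, or that $\rho=2$ and $\Delta$ is not a square.

\subsection{Positive splittings}

\begin{Lem}\label{lem:ranks}
If $\v$ has a positive splitting and $r_1/r_2=m/n$ in lowest terms, then $r\ge m+n$ and $\NS(X)$ has a class of square $-2mn$. Conversely, let $m,n$ be coprime positive integers and let $D\in\NS(X)$ satisfy $D^2=-2mn$. Then for each $\ell\ge1$, some vector of rank $\ell m+n$ and square $2\ell$ has a positive splitting.
\end{Lem}

\begin{proof}
We have $r\ge r_1+r_2\ge m+n$, and \eqref{eq:eps} gives $(m\xi_2-n\xi_1)^2=-2mn$. For the converse, choose integers with $xm-yn=1$. The vectors $\v_1=(m,yD,-y^2n)$ and $\v_2=(n,xD,-x^2m)$ are isotropic, and $\langle\v_1,\v_2\rangle=(xm-yn)^2=1$. Take $\v=\ell\v_1+\v_2$.
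\end{proof}

Let $\mathcal S_H(\v)$ be the set of positive splittings of $\v$ with $\mu_H(\v_1)<\mu_H(\v_2)$. As in \cite[Section 4.1]{CNY}, isometries of $\NS(X)$ produce new splittings from a given one.

\begin{Lem}\label{lem:offwall}
If $\v$ has a positive splitting, then $\mathcal S_H(\v)\ne\emptyset$ for every $H$.
\end{Lem}

\begin{proof}
Let $G$ be the group of isometries of $\NS(X)$ which are trivial modulo $r$. It acts irreducibly on $\NS(X)_\Q$. For $\rho\ge3$ this follows from Borel's density theorem \cite{Bo}. For $\rho=2$, Pell's equation gives an element of infinite order, and its eigenlines are the two isotropic lines, which are irrational.

So $\gamma(\epsilon)\cdot H\ne0$ for some $\gamma\in G$. Write $\gamma(\xi)=\xi+rL$. The vectors $(r,\gamma(\xi),a)$ and $\v e^L$ have the same rank, first Chern class and square, so they are equal. Hence the vectors $(r_i,\gamma(\xi_i),a_i)e^{-L}$ form a positive splitting of $\v$ with distinct slopes. In one of its two orders it lies in $\mathcal S_H(\v)$.
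\end{proof}

\subsection{Lattice points near the boundary of the nef cone}
Let
$$\Sigma=\{e\in\NS(X)_\R: h(e)=|e'|=1\}.$$
This unit sphere of dimension $\rho-2$ parametrizes the boundary rays of the nef cone. Let $de$ be its surface measure, which is the counting measure if $\rho=2$. For $x'\ne0$, let $e_x\in\Sigma$ be the point with $e_x'=x'/|x'|$. Uniformly for $z$ in a bounded set, as $|x'|\to\infty$,
\begin{equation}\label{eq:taylor}
e_{x+z}=e_x+o(1),\qquad\lambda(x+z)=\lambda(x)+e_x\cdot z+o(1).
\end{equation}

\begin{Lem}\label{lem:equi}
Let $\Gamma$ be a coset of $\NS(X)$ in $\NS(X)_\R$. Let $m_T$ be the measure on $\Sigma\times\R$ which has mass $T^{1-\rho}$ at $(e_x,\lambda(x))$ for each $x\in\Gamma$ with $0<|x'|\le T$. For every continuous function $F$ with compact support,
$$\lim_{T\to\infty}\int F\,dm_T=\frac1{(\rho-1)\sqrt\Delta}\int_\Sigma\int_\R F(e,t)\,dt\,de .$$
\end{Lem}

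\begin{proof}
Let $\Pi$ be a bounded fundamental domain for $\NS(X)$. In the Euclidean coordinates $(h(x),x')$ it has volume $\sqrt\Delta$. Comparing each $x\in\Gamma$ with the cell $x+\Pi$ shows that the $m_T$ are uniformly bounded on compact sets. It also shows that only $O(T^{\rho-2})$ points of $\Gamma$ have $\lambda(x)$ bounded and $|x'|=T+O(1)$. So it suffices to identify the limit $m$ of any convergent sequence of the $m_T$.

Translating $\Gamma$ by $L\in\NS(X)$ and using \eqref{eq:taylor}, we see that $m$ is invariant under $(e,t)\mapsto(e,t+e\cdot L)$. Next, integrate $F(e_y,\lambda(y))$ over the region $|y'|\le T$, once cell by cell and once in polar coordinates. In the limit this gives
\begin{equation}\label{eq:average}
\int_\Pi\int F(e,t+e\cdot z)\,dm(e,t)\,dz=\frac1{\rho-1}\int_\Sigma\int_\R F(e,t)\,dt\,de .
\end{equation}
In particular, $m(B\times\R)=0$ for every null set $B\subset\Sigma$.

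By our assumption on $X$, almost every $e\in\Sigma$ spans an irrational ray. For such $e$, the group $e\cdot\NS(X)$ is dense in $\R$. Fix $z\in\Pi$ and $\eta>0$. Up to a null set, $\Sigma$ is a countable disjoint union of Borel sets, on each of which $|e\cdot(z-L)|<\eta$ for a single $L\in\NS(X)$. Apply the invariance under $L$ on each piece, and let $\eta\to0$. We find that $m$ is invariant under $(e,t)\mapsto(e,t+e\cdot z)$. Hence the left side of \eqref{eq:average} equals $\sqrt\Delta\int F\,dm$.
\end{proof}

Define functions on $\Sigma$ by
$$f_1(e)=\sup\{0,\ e\cdot(\delta_1-\delta)\},\qquad f_2(e)=\sup\{0,\ e\cdot(\delta-\delta_2)\},$$
where the splitting runs through $\mathcal S_H(\v)$.

\begin{Thm}\label{thm:twists}
Let $r>0$ and $\v^2>0$. If $\v$ has no positive splitting, then no twist of $\v$ of positive slope is a counterexample for $H$. If it has one, then the number of twists of degree in $(0,T]$ which are counterexamples for $H$ is asymptotic to $c_H(\v)T^{\rho-1}$, where
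$$c_H(\v)=\frac1{(\rho-1)\sqrt\Delta\,\big(r\sqrt{H^2}\big)^{\rho-1}}\int_\Sigma(f_1+f_2)\,de\ \in(0,\infty).$$
\end{Thm}

\begin{proof}
Twisting preserves positive splittings and the order of their slopes. So the first claim follows from Theorem \ref{thm:formula}.

Label the twist $\v e^L$ by $x=\delta+L$. Call $x$ \emph{bad} if this twist is a counterexample of positive slope. By Theorem \ref{thm:formula} and \eqref{eq:eps}, $x$ is bad if and only if some splitting in $\mathcal S_H(\v)$ satisfies
\begin{equation}\label{eq:bad}
\lambda(x-\alpha\epsilon)>0>\lambda\big(x+(1-\alpha)\epsilon\big).
\end{equation}

For a splitting in $\mathcal S_H(\v)$, we have $0<h(\epsilon)<|\epsilon'|$. Define its \emph{width} as
$$w=\max_{e\in\Sigma}(-e\cdot\epsilon)=-\lambda(\epsilon)=\frac{-\epsilon^2}{|\epsilon'|+h(\epsilon)},\qquad\text{so that}\qquad0<w\le\frac2{|\epsilon'|}.$$
The splitting is determined by $\ell_i$, $r_i$ and the class $r_1r_2\epsilon\in\NS(X)$. So for each $\eta>0$, only finitely many splittings have width at least $\eta$. Hence $f_1$ and $f_2$ are uniform limits of continuous functions. They are not identically zero, by Lemma \ref{lem:offwall}. Thus $0<c_H(\v)<\infty$.

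By superadditivity of $\lambda$, \eqref{eq:bad} implies $-\alpha w<\lambda(x)<(1-\alpha)w$. In particular, $\lambda$ is bounded on the bad points. Fix $\eta>0$. We claim that the following hold when $|x'|$ is large.
\begin{enumerate}
\item If $x$ is bad, then $-f_1(e_x)-\eta\le\lambda(x)\le f_2(e_x)+\eta$.
\item If $-f_1(e_x)+\eta<\lambda(x)<f_2(e_x)-\eta$ and $|\lambda(x)|>\eta$, then $x$ is bad.
\end{enumerate}
Take $|x'|$ so large that the error in \eqref{eq:taylor} is less than $\eta$ for $z=-\alpha\epsilon$ and $z=(1-\alpha)\epsilon$, for all splittings of width at least $\eta$. If \eqref{eq:bad} holds for one of these splittings, then (1) follows from \eqref{eq:taylor}. If it holds for any other splitting, then $|\lambda(x)|<\eta$, and (1) again follows.

For (2), suppose first that $\lambda(x)<-\eta$. By the definition of $f_1$, some splitting has $-\alpha\,e_x\cdot\epsilon>\eta-\lambda(x)$. Its width exceeds $\eta$, and $e_x\cdot\epsilon<0$. So \eqref{eq:taylor} gives both inequalities in \eqref{eq:bad}. If $\lambda(x)>\eta$, argue in the same way with a splitting satisfying $-(1-\alpha)\,e_x\cdot\epsilon>\lambda(x)+\eta$.

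The region of $\Sigma\times\R$ in (1) is compact and the region in (2) is open. Both volumes tend to $\int_\Sigma(f_1+f_2)\,de$ as $\eta\to0$. The degree of a bad twist is $r\sqrt{H^2}\,h(x)=r\sqrt{H^2}\,|x'|+O(1)$. The theorem now follows from Lemma \ref{lem:equi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
A vector of rank $r$ and square $2\ell$ is determined up to twisting by $\xi$ modulo $r\NS(X)$. So there are finitely many classes of twists. If none of them has a positive splitting, then $N_{r,\ell}=0$. Otherwise Theorem \ref{thm:twists} gives $N_{r,\ell}(T)\sim cT^{\rho-1}$, where $c$ is the sum of the $c_H(\v)$ over the classes that have one. The existence of a positive splitting does not involve $H$. This proves (1). Isotropic vectors are never counterexamples, so (2) and (3) follow from Lemma \ref{lem:ranks}. For the last sentence of (2), take $m=1$ and any class of negative square.
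\end{proof}

\begin{Ex}
Take the surface of Example \ref{ex:golden} with $H=1$. The units of norm $-1$ and positive degree are the $\varphi^j$ with $j>0$ odd, and their conjugates. Also $\varphi$ has order $3$ modulo $2$. So the counterexamples of rank $2$ and positive slope are the vectors $(2,\xi,a)$ of square $2$ which, up to conjugation, satisfy
$$\xi\equiv\varphi^j\pmod 2,\qquad\xi>\varphi^j,\qquad|\bar\xi|<\varphi^{-j}$$
for some $j\in\{1,3,5\}$. Theorem \ref{thm:twists} gives
$$N_{2,1}(T)\sim\frac{\varphi^{-1}+\varphi^{-3}+\varphi^{-5}}{\sqrt5}\,T=\Big(4-\frac8{\sqrt5}\Big)T .$$
\end{Ex}

\subsection{Higher dimensions and the classification}\label{sec:higher}

\begin{Prop}\label{prop:higher}
Let $X$ be an abelian variety of dimension $g\ge3$. There are infinitely many Chern characters of rank one with ample first Chern class which are counterexamples for every polarization.
\end{Prop}

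\begin{proof}
Let $A$ be very ample and put $n=A^g$. Let $C$ be a complete intersection of $g-2$ members of $|A|$ and one member of $|2cA|$, where $c\ge1$. The curve $C$ has degree $d=2cn$, and adjunction gives
$$\chi(\OO_C(cA))=2c^2n-c(2c+g-2)n=-c(g-2)n<0 .$$
Let $E$ be any torsion free sheaf with the numerical Chern character of $I_C(cA)$. Then $E=I_Z\otimes L$, where $L$ is a translate of $\OO_X(cA)$. Comparing Hilbert polynomials shows that $Z$ has dimension one and degree $d$, and that $\chi(L|_Z)<0$. As $L$ has no higher cohomology,
$$h^2(E)=h^1(L|_Z)>h^0(L|_Z)\ge0 .$$

We bound $h^1(\OO_Z)$ by Castelnuovo's method. A general hyperplane section of $Z$ has length $d$, so it imposes independent conditions on forms of degree $j\ge d-1$. Hence $H^1(\OO_Z((j-1)A))\to H^1(\OO_Z(jA))$ is injective for $j\ge d-1$. For every $j$, its kernel has dimension at most $d$. By Serre vanishing, $h^1(\OO_Z)\le d^2$.

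A general section of $L$ gives a map $\OO_Z\to L|_Z$ whose cokernel has finite support. So $h^1(L|_Z)\le h^1(\OO_Z)$, and
$$h^0(E)\ge h^0(L)-h^0(L|_Z)\ge\frac{c^gn}{g!}-4c^2n^2 .$$
Since $g\ge3$, this is positive for all large $c$. Then every such $E$ has $h^0(E)>0$ and $h^2(E)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (1) implies (2). By Theorem \ref{thm:count} and Proposition \ref{prop:higher}, (2) implies (3).

Assume (3). On an elliptic curve, a semistable bundle of positive slope has no $H^1$. On a surface, Theorem \ref{thm:formula} reduces us to excluding $H$-obstructions. For $\rho=1$ they are excluded by \eqref{eq:eps}. For $\rho=2$ and $\Delta$ a square, \cite[Lemma 4.1 and Proposition 4.5(1)]{CNY} show that there are no isotropic vectors $\v_1,\v_2$ with $r_1,r_2>0$, $a_1a_2<0$ and $\langle\v_1,\v_2\rangle=1$. That statement concerns only the even lattice $\NS(X)$, so it holds in every characteristic.
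\end{proof}

\section{Ulrich bundles on abelian surfaces}\label{sec:ulrich}

Let $H$ be very ample on the abelian surface $X$. A nonzero sheaf $E$ is \emph{Ulrich} if $E(-H)$ and $E(-2H)$ have no cohomology. Ulrich sheaves are locally free and Gieseker semistable (see \cite[Section 2]{CH}). Beauville \cite{Be} constructed examples of rank two. In \cite[Theorem 5.2]{CNY}, the numerical conditions in (1) below are derived, and existence is treated in the absence of isotropic decompositions. Our formulas decide every case.

\begin{Thm}\label{thm:ulrich}
Let $\v=(r,\xi,a)$ with $r>0$. There is an Ulrich bundle of class $\v e^H$ if and only if
\begin{enumerate}
\item $a=0$, $2\xi\cdot H=rH^2$ and $\xi^2\ge0$;
\item $(r,\xi,0)$ has no $H$-obstruction; and
\item $(r,rH-\xi,0)$ has no weak $H$-obstruction.
\end{enumerate}
In that case, the general semistable sheaf of class $\v e^H$ is Ulrich.
\end{Thm}

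\begin{proof}
Condition (1) says that $\chi(\v)=\chi(\v e^{-H})=0$ and $\v^2\ge0$, so it is necessary. Assume it holds. Then $M_H(\v)$ is nonempty by Lemma \ref{lem:nonempty}. The vector $\v$ has positive slope, $\v e^{-H}$ has negative slope, and $(\v e^{-H})^\vee=(r,rH-\xi,0)$.

Let $F$ be general in a component of the stack of semistable sheaves of class $\v$. By Theorem \ref{thm:formula}, $F$ has no cohomology exactly when (2) holds. By Theorem \ref{thm:negative}, $F(-H)$ has no cohomology exactly when (3) holds. So (2) and (3) together make $F(H)$ Ulrich. If either fails, semicontinuity shows that no semistable sheaf of class $\v e^H$ is Ulrich.
\end{proof}

\end{document}
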